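\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A quadratic diameter bound for finite simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
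We give a one-page proof that a nonabelian finite simple Lie algebra $\g$ over $\F_p$ has diameter at most $9(\log_2\abs{\g})^2$, whatever the generating set. Barbieri, Jezernik and Mi\v{s}\v{c}i\v{c} obtained such a bound with exponent about $3.11$ from sum-product estimates. Our proof needs only linear algebra and binary expansions. We also give a short proof of their logarithmic bound for random generators of classical Lie algebras, with no exceptional set of primes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Diameters of groups}

The diameter of a finite group with respect to a generating set is the number of factors needed to express all of its elements as products of generators. Simple groups are expected to have small diameter however the generators are chosen.

\begin{conjecture}[Babai's conjecture \cite{BS}]
Nonabelian finite simple groups $G$ have diameter at most $C(\log\abs{G})^D$ with respect to all generating sets, where $C$ and $D$ are absolute constants.
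\end{conjecture}

A strong form of the conjecture asks for $D=2$. For groups of Lie type and bounded rank, polylogarithmic bounds follow from the product theorems of Helfgott \cite{Hel}, Breuillard--Green--Tao \cite{BGT} and Pyber--Szab\'o \cite{PS}.

\subsection{Diameters of Lie algebras}

In a Lie algebra $\g$ over $\F_p$, products are replaced by expressions built from sums and brackets. Given a generating set $A$, put $A^1=A\cup\{0\}$ and
\[
A^k=\bigcup_{0<j<k}\{x+y,\ [x,y] \mid x\in A^j,\ y\in A^{k-j}\}\qquad(k\geq2).
\]
These sets increase with $k$, and the \emph{diameter} $\diam(\g,A)$ is the first $k$ for which $A^k=\g$. Multiplication by scalars is not among the permitted operations, and this is the source of the difficulty when $p$ is large.

Dona \cite{Dona} proved a sum-bracket theorem for split classical Lie algebras and deduced a polylogarithmic diameter bound whose exponent depends on $\dim\g$. Barbieri, Jezernik and Mi\v{s}\v{c}i\v{c} \cite[Theorem 1.3]{BJM} then established the full analogue of Babai's conjecture: for every $\epsilon>0$, all nonabelian finite simple $\g$ and all generating sets $A$ satisfy
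\begin{equation}\label{eq:BJM}
\diam(\g,A)\leq C_\epsilon(\log\abs{\g})^{D+\epsilon},\qquad D=\frac{\log2}{\log(5/4)}\approx3.11.
\end{equation}
They enlarge the intersection of $A^k$ with a line by iterating the sum-product theorem of Mohammadi--Stevens \cite{MS}, and they fill a line using an estimate of Roche-Newton--Rudnev--Shkredov \cite{RRS} and the Cauchy--Davenport theorem. Both sum-product results rest on incidence geometry. We know of no other proof of \eqref{eq:BJM} in the literature.

\subsection{Contributions}

We replace the growth argument by an explicit construction. This gives an elementary proof of \eqref{eq:BJM}, with the exponent that the strong form of Babai's conjecture suggests.

\subsubsection{Arbitrary generators}

\begin{theorem}\label{thm:main}
Suppose that $A$ generates a nonabelian simple Lie algebra $\g$ of finite dimension $d$ over $\F_p$. Then
\[
\diam(\g,A)\leq 2d\ceil{\log_2p}^2+d^2\leq 9(\log_2\abs{\g})^2.
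\]
\end{theorem}

The theorem is the combination of two propositions, both under the same hypotheses. The first is \cite[Proposition 1.5]{BJM} and goes back to the method of \cite{Dona}. We include a short proof.

\begin{proposition}\label{prop:spread}
If $A^k$ contains a one-dimensional subspace of $\g$, then $\diam(\g,A)\leq dk+d^2$.
\end{proposition}

The second takes the place of all the additive combinatorics.

\begin{proposition}\label{prop:line}
Let $m=\ceil{\log_2p}$. Then $A^{2m^2}$ contains a one-dimensional subspace of $\g$.
\end{proposition}

The idea is to use the line spanned by a \emph{long} commutator of generators. Replacing an entry $a$ by $a+a$ doubles the commutator at the cost of one extra letter. If there are $m$ entries, then the multiples by $1,2,4,\dots,2^{m-1}$ are all cheap, and their sums fill the line.

Binary expansion is the standard way to write integers by short formulas. It is applied in \cite[Example 2.6]{BJM} to the standard generators of $\mathfrak{sl}_2(\F_p)$ and of the Witt algebra, where an adjoint operator with a small integer eigenvalue is at hand. Closer to our use is the work of Kumar--Peng--Tran \cite[Section 2]{KPT}, who build integers from a root of unity $x$ using factors $x+x$ padded with powers of $x$. The point here is that long commutators make such an expansion available for every generating set.

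Splitting the binary digits in halves improves the dependence on $p$ further.

\begin{theorem}\label{thm:fast}
Under the hypotheses of Theorem~\ref{thm:main},
\[
\diam(\g,A)\leq(3\log_2\log_2p+5)\log_2\abs{\g}+d^2.
\]
\end{theorem}

Counting expressions gives $\abs{A^k}\leq(8\abs{A}+8)^k$, so for bounded $d$ and $\abs{A}$ this is optimal up to a factor $O(\log\log p)$. We do not improve the term $d^2$, and we leave open whether $D=1$ is possible, as suggested in \cite[Remark 2.5]{BJM}.

\subsubsection{Random generators}

The second result of \cite{BJM} concerns $\F_p$-forms of classical Lie algebras, whose definition we recall in Section~\ref{sec:random}. It too has an elementary proof.

\begin{theorem}\label{thm:random}
For each Lie type there is a constant $C$ with the following property. If $X,Y$ are independent uniformly random elements of an $\F_p$-form $\g$ of the classical Lie algebra of that type, then the probability that $\diam(\g,\{X,Y\})\leq C\log\abs{\g}$ tends to $1$ as $p\to\infty$.
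\end{theorem}

The case of $\mathfrak{sl}_2(\F_p)$ was first studied by Jezernik and Mi\v{s}\v{c}i\v{c} \cite{JM}. In \cite[Theorem 1.7]{BJM} the statement is proved for split forms, and for non-split forms along sets of primes of density at least $1-\epsilon$, with $C$ depending on $\epsilon$. That proof uses lifts to number fields, the Chebotarev density theorem and a computer-assisted extension of the sum-bracket theorem. We instead multiply the generators by a random scalar, which treats all forms and all large primes alike.

\subsection{Reader's guide}

The whole proof of Theorem~\ref{thm:main} is in Sections~\ref{sec:spread} and~\ref{sec:line}. Theorem~\ref{thm:fast} is proved in Section~\ref{sec:fast}, and Theorem~\ref{thm:random} in Section~\ref{sec:random}.

\section{Diameters with respect to arbitrary generators}

Let $\g$, $A$ and $d$ be as in Theorem~\ref{thm:main}. A \emph{word} of length $n\geq0$ in $A$ is a composition of $n$ operators $\ad_a\colon x\mapsto[a,x]$ with $a\in A$. Such a word is linear and maps $A^k$ into $A^{k+n}$.

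\subsection{From a line to the whole algebra}\label{sec:spread}

\begin{lemma}[\emph{cf.} {\cite[Corollary 3.4]{Dona}, \cite[Proposition 2.3]{BJM}}]\label{lem:span}
For any nonzero $v\in\g$, the vectors $Tv$, where $T$ is a word of length less than $d$, span $\g$.
\end{lemma}

\begin{proof}
Let $V_n$ be the span of the vectors $Tv$ with $T$ of length at most $n$. These spaces increase and $\dim V_0=1$, so $V_n=V_{n+1}$ for some $n<d$. The set $\{x\in\g\mid[x,V_n]\subseteq V_n\}$ then contains $A$. It is a subalgebra by the Jacobi identity, so it equals $\g$. Thus $V_n$ is a nonzero ideal, and $V_n=\g$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spread}]
Suppose that $\F_pv\subseteq A^k$ with $v\neq0$, and take a basis $T_1v,\dots,T_dv$ from the lemma. Every element of $\g$ has the form $\sum_{i=1}^dT_i(t_iv)$ with $t_i\in\F_p$, and each of the $d$ summands lies in $A^{k+d}$.
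\end{proof}

\subsection{Filling a line}\label{sec:line}

\begin{proof}[Proof of Proposition~\ref{prop:line}]
The center of $\g$ is zero, so the centralizer of a nonzero element is a proper subalgebra and cannot contain $A$. We can therefore choose $a_1,a_2,\ldots\in A$ one after another so that all the commutators
\begin{equation}\label{eq:w}
w_1=a_1,\qquad w_n=[a_n,w_{n-1}]=[a_n,[\dots,[a_2,a_1]\dots]]
\end{equation}
are nonzero. Let $0\leq j<m$. Replacing $j$ of the $m$ entries $a_i$ of $w_m$ by $a_i+a_i$ shows that
\[
2^jw_m\in A^{m+j}\subseteq A^{2m}.
\]
As $p\leq2^m$, each integer $0\leq t<p$ is a sum of at most $m$ of the numbers $1,2,\dots,2^{m-1}$. Hence $\F_pw_m\subseteq A^{2m^2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two propositions give $\diam(\g,A)\leq2dm^2+d^2$. Since $m\leq2\log_2p$, this is at most $9(d\log_2p)^2=9(\log_2\abs{\g})^2$.
\end{proof}

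\subsection{Filling a line faster}\label{sec:fast}

The summands $2^jw_m$ can share their outer brackets, as in the usual divide-and-conquer evaluation of a polynomial.

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
Put $k_r=(3r+2)2^{r-1}$, so that $k_0=1$ and $k_{r+1}=2k_r+3\cdot2^r$. We show by induction on $r\geq0$ that
\[
tw_n\in A^{k_r}\qquad\text{for } n=2^r \text{ and all integers } 0\leq t<2^n.
\]
This is clear for $r=0$. For the inductive step, write $0\leq t<2^{2n}$ as $t=t_0+2^nt_1$ with $0\leq t_0,t_1<2^n$. Then
\[
tw_{2n}=\ad_{a_{2n}}\cdots\ad_{a_{n+1}}(t_0w_n)+\ad_{2a_{2n}}\cdots\ad_{2a_{n+1}}(t_1w_n).
\]
The two terms lie in $A^{k_r+n}$ and $A^{k_r+2n}$, so their sum lies in $A^{k_{r+1}}$.

For $r=\ceil{\log_2\log_2p}$ we have $2^n\geq p$, so $A^{k_r}$ contains the line $\F_pw_n$. Moreover $k_r\leq(3\log_2\log_2p+5)\log_2p$, and Proposition~\ref{prop:spread} completes the proof.
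\end{proof}

\begin{remark}
Both bounds hold for every nonzero finite perfect Lie algebra over $\F_p$. For any $n$, let $V_0$ be the span of all commutators of the form \eqref{eq:w} with $n$ entries from $A$. The quotient by the ideal generated by $V_0$ is nilpotent and perfect, hence zero. Starting the proof of Lemma~\ref{lem:span} from this $V_0$ gives a basis of vectors $Tw$, where $T$ has length less than $d$ and $w$ is one of these commutators. With $n$ chosen as before, each line $\F_pw$ is filled in the same way.
\end{remark}

\section{Diameters with respect to random generators}\label{sec:random}

Fix a complex simple Lie algebra of dimension $d$, and let $\g_\Z$ be the integer span of a Chevalley basis. An \emph{$\F_p$-form of the classical Lie algebra} of this type is a Lie algebra $\g$ over $\F_p$ with $\g\otimes\overline{\F}_p\cong\g_\Z\otimes\overline{\F}_p$. The latter algebra is simple once $p$ is large in terms of the type (see \cite{Sel}), that is, $\g$ is \emph{absolutely simple}. We deduce Theorem~\ref{thm:random} from a statement about all such algebras.

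\begin{proposition}\label{prop:dilate}
Suppose that $A$ generates a nonabelian absolutely simple Lie algebra $\g$ of dimension $d$ over $\F_p$. For uniformly random $\lambda\in\F_p^*$, we have $\diam(\g,\lambda A)=O_d(\log p)$ with probability $1-O_d(p^{-1/6}\log p)$.
\end{proposition}

Until this is proved, $\g$ and $A$ are as in its statement, $a_n$ and $w_n$ are as in \eqref{eq:w}, and $m=\ceil{\log_2p}$.

\subsection{Projecting onto a line}

We first build an operator of rank one from boundedly many sums and brackets. Alternating over $d$ variables is a familiar device from the theory of polynomial identities, see \cite{Raz}.

\begin{lemma}\label{lem:project}
There are a nonzero linear functional $\phi$ on $\g$, a nonzero $v\in\g$ and an integer $0\leq N\leq2d^3$ such that, for all $\lambda\in\F_p^*$ and $k\geq1$,
\[
z\in(\lambda A)^k\quad\Longrightarrow\quad\lambda^N\phi(z)v\in(\lambda A)^{d!(k+N)}.
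\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:span} applied to $a_1$, there is a basis $b_1,\dots,b_d$ of commutators with at most $d$ entries from $A$. Let $\phi_1,\dots,\phi_d$ be the dual basis. For $T_1,\dots,T_d\in\End(\g)$, the map
\[
F(z_1,\dots,z_d)=\sum_{\sigma\in\Sym(d)}\sgn(\sigma)\,[T_dz_{\sigma(d)},[\dots,[T_2z_{\sigma(2)},T_1z_{\sigma(1)}]\dots]]
\]
is multilinear and alternating. With $\phi=\phi_1$ and $v=F(b_1,\dots,b_d)$, we thus have
\begin{equation}\label{eq:rankone}
F(z,b_2,\dots,b_d)=\phi(z)v.
\end{equation}
For the operators $T_i\colon z\mapsto\phi_i(z)a_i$, only $\sigma=1$ contributes to $v$, and $v=w_d\neq0$.

The words in $A$ span an associative algebra that contains $\ad\g$ and so acts absolutely irreducibly. By Burnside's theorem it is $\End(\g)$. The spans of the words of length at most $n$ increase strictly until they stabilize, so the words of length less than $d^2$ already span $\End(\g)$. Since $v$ is multilinear in $T_1,\dots,T_d$, we can choose the $T_i$ among these words and still have $v\neq0$.

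The left side of \eqref{eq:rankone} is now a sum of $d!$ iterated brackets, where a minus sign is absorbed by reversing the outermost bracket. Each has one entry $z$ and the same number $N\leq d^3+d^2$ of entries from $A$. Multiplying all the latter entries by $\lambda$ gives the claim.
\end{proof}

\subsection{Producing many scalars}

Next we use Horner's rule with a random base. Compare the affine random walk in \cite{JM} and the counting of coincidences between polynomials in \cite{KPT} and \cite[Section 4]{BJM}.

\begin{lemma}\label{lem:many}
Let $\phi$ be a nonzero linear functional on $\g$. For uniformly random $\lambda\in\F_p^*$, the set $S=\phi\bigl((\lambda A)^{(d+1)m}\bigr)$ has more than $p^{5/6}$ elements with probability at least $1-3dm\,p^{-1/6}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:span} applied to $w_2=[a_2,a_1]$, the vectors $Ua_1$ span $\g$ as $U$ runs over the words in $A$ of length between $1$ and $d$. We can therefore choose such words $U_1,\dots,U_m$ successively with
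\[
c_i=\phi(U_1\cdots U_ia_1)\neq0,
\]
because at step $i$ the functional $\phi\circ U_1\cdots U_{i-1}$ is nonzero. Let $\ell_i$ be the length of $U_i$, so that $U_i'=\lambda^{\ell_i}U_i$ is a word in $\lambda A$. For $e\in\{0,1\}^m$, the element
\[
U_1'\bigl(e_1\lambda a_1+U_2'\bigl(e_2\lambda a_1+\dots+U_m'(e_m\lambda a_1)\dots\bigr)\bigr)
\]
lies in $(\lambda A)^{(d+1)m}$, and $\phi$ maps it to $P_e(\lambda)=\sum_{i=1}^me_ic_i\lambda^{1+\ell_1+\dots+\ell_i}$.

The $2^m$ polynomials $P_e$ are distinct, and any two agree at no more than $dm$ points of $\F_p^*$. Hence the number $Q$ of ordered pairs $(e,e')$ with $P_e(\lambda)=P_{e'}(\lambda)$ has mean at most
\[
2^m+\frac{4^mdm}{p-1}\leq\frac{3dm\,4^m}{p}.
\]
By Cauchy--Schwarz, $\abs{S}\geq4^m/Q$. Thus $\abs{S}\leq p^{5/6}$ forces $Q\geq4^mp^{-5/6}$, and Markov's inequality gives the result.
\end{proof}

\subsection{Completing the proof}

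Sets of this size are handled by a standard character sum computation (\emph{cf.} \cite[Chapter 4]{TV}).

\begin{lemma}\label{lem:three}
If $S\subseteq\F_p$ and $\abs{S}>p^{5/6}$, then every $x\in\F_p$ is a sum of three products $st$ with $s,t\in S$.
\end{lemma}

\begin{proof}
For an additive character $\chi$ of $\F_p$, let $f(\chi)=\sum_{s,t\in S}\chi(st)$. If $\chi$ is nontrivial, Cauchy--Schwarz and orthogonality give
\[
\abs{f(\chi)}^2\leq\abs{S}\sum_{s\in\F_p}\Bigl\lvert\sum_{t\in S}\chi(st)\Bigr\rvert^2=p\abs{S}^2.
\]
So $x$ has $p^{-1}\sum_\chi f(\chi)^3\chi(-x)\geq\abs{S}^6/p-p^{3/2}\abs{S}^3>0$ representations.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dilate}]
Take $\phi,v,N$ from Lemma~\ref{lem:project}. By Lemma~\ref{lem:many}, it suffices to treat those $\lambda$ for which $\abs{S}>p^{5/6}$. Put $B=\lambda A$ and $u=\lambda^Nv$. Then $B$ generates $\g$, and $Su\subseteq B^k$ for some $k=O_d(\log p)$. As $u$ is not central, Lemma~\ref{lem:span} provides a word $T$ in $B$ of length less than $d$ with $w=[u,Tu]\neq0$. For $s,t\in S$ we have
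\[
stw=[su,T(tu)]\in B^{2k+d}.
\]
Lemma~\ref{lem:three} gives $\F_pw\subseteq B^{6k+3d}$, and we conclude by Proposition~\ref{prop:spread}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
We check that $X,Y$ usually generate, by a determinant argument as in \cite[Section 4]{BJM}. Every complex simple Lie algebra is generated by two elements \cite[Theorem 6]{Kur}. Hence there are $d$ Lie monomials in two variables whose determinant in the Chevalley basis is a nonzero integer polynomial in the $2d$ coordinates of the variables. For large $p$ it remains nonzero modulo $p$, so the values of these monomials at some pair form a basis of $\g\otimes\overline{\F}_p$. Their determinant in an $\F_p$-basis of $\g$ is then also a nonzero polynomial, of degree bounded in terms of the type. By the Schwartz--Zippel lemma, a nonzero polynomial of degree $n$ over $\F_p$ vanishes at a uniformly random point with probability at most $n/p$. So $X,Y$ generate $\g$ with probability $1-O(1/p)$.

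Now let $\lambda\in\F_p^*$ be uniformly random and independent of $X,Y$. Conditioning on $X,Y$ and applying Proposition~\ref{prop:dilate}, we get $\diam(\g,\{\lambda X,\lambda Y\})=O(\log p)$ with probability $1-O(p^{-1/6}\log p)$, where the constants depend only on the type. The pairs $(\lambda X,\lambda Y)$ and $(X,Y)$ have the same distribution, and the theorem follows.
\end{proof}

\end{document}
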